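\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The maximal degree of horospherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over $\Cbb$, and the ample anticanonical divisor of a Fano variety is required to be Cartier. In large dimension $d$, the degree of a Fano variety $X$ is best measured by
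$$\delta(X)=\big((-K_X)^d\big)^{1/d}.$$

For smooth toric Fano varieties of Picard number $\rho>1$, O.~Debarre proved that $(-K_X)^d\leq d!\,d^{d\rho}$ \cite{De03}. He also constructed examples for which $\delta$ has order $d^\rho/(\log d)^{\rho-1}$ \cite{De99}. B.~Pasquier extended the upper bound to locally factorial horospherical Fano varieties of rank $n$ \cite{Pa08}:
\begin{equation}\label{pasquier}
(-K_X)^d\leq d!\,d^{d\rho+n}\ \mbox{ if }\rho>1,\qquad (-K_X)^d\leq d!\,(d+1)^{d+n}\ \mbox{ if }\rho=1.
\end{equation}
This bounds $\delta(X)$ by a quantity of order $d^{\rho+1+n/d}$. Since then, G.~Gagliardi and J.~Hofscheier have extended Pasquier's classification and his bound on $\rho$ to spherical varieties \cite{GH15}. The sharp degree bound for toric Fano varieties with canonical singularities, which is doubly exponential, was found in \cite{BKN22}. We know of no improvement of (\ref{pasquier}) in the literature.

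The aim of this article is to replace (\ref{pasquier}) by asymptotically optimal bounds. Let $\delta(d,n,\rho)$ be the largest value of $\delta(X)$, where $X$ is a locally factorial horospherical Fano variety, under any connected reductive group, of dimension $d$, rank at most $n$ and Picard number at most $\rho$.

Section~1 fixes the notation. In Section~2 we prove an asymptotically sharp inequality for flag varieties, whose extremal case is the Lagrangian Grassmannian. From it we deduce our main result in Section~3.

\begin{teo}\label{main}
Fix $\rho\geq1$. As $d\to\infty$, uniformly in $n\geq\rho$,
$$\delta(d,n,\rho)\sim\sqrt{\frac e8}\;\frac{(2/e)^\rho}{1\cdot3\cdots(2\rho-1)}\;\frac{d^{\rho+1/2}}{(\log d)^\rho}.$$
\end{teo}

In particular, in Picard number one the maximum of $\delta$ is equivalent to $d^{3/2}/(\sqrt{2e}\,\log d)$, which is much larger than $\delta(\Pbb^d)=d+1$. It is attained asymptotically by cones over Lagrangian Grassmannians.

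Section~4 treats the remaining range $\rho>n$. There the order of growth depends on the rank alone.

\begin{teo}\label{rank}
Fix $n\geq0$. There are constants $C_n,C_n'>0$ such that, for all large $d$ and all $\rho>n$,
$$C_n'\,\frac{d^{n+1}}{(\log d)^n}\leq\delta(d,n,\rho)\leq C_n\,\frac{d^{n+1}}{(\log d)^n}.$$
\end{teo}

The optimal exponent of $d$ is therefore $\min(\rho+\frac12,n+1)$. The proofs also give bounds valid for all values of the parameters.

\begin{teo}\label{uniform}
There is an absolute constant $C$ such that every locally factorial horospherical Fano variety $X$ of dimension $d$, rank $n$ and Picard number $\rho$ satisfies
$$(-K_X)^d\leq(d-n)!\,\Big(2+\frac d\rho\Big)^{d\rho},\qquad\delta(X)\leq C\sqrt d\,\Big(2+\frac d\rho\Big)^\rho,\qquad\delta(X)\leq11\,d^{n+1}.$$
\end{teo}

The first of these already improves (\ref{pasquier}) whenever $\rho\geq2$ and $d\geq4$.

In the last section we show that the term $\frac12$ in the exponent is due to singularities. We also find the optimal exponent for spherical varieties; the question of extending (\ref{pasquier}) to them is raised in \cite{Pa08}.

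\begin{teo}\label{other}
Let $X$ be a Fano variety of dimension $d$ and Picard number $\rho$. There is a constant $C_\rho$, depending only on $\rho$, such that:\\
(i) if $X$ is smooth and horospherical, then $\delta(X)\leq C_\rho\,d^\rho$;\\
(ii) if $X$ is locally factorial and spherical, then $\delta(X)\leq C_\rho\,d^{\rho+1/2}$.\\
Both exponents are optimal.
\end{teo}

As in \cite{De03} and \cite{Pa08}, we control the moment polytope by relations of the kind introduced by V.~Batyrev \cite{Ba91}. Our examples are modelled on Debarre's towers of projective bundles. The main new ingredients are the inequality of Section~2, a partition of the $B$-stable divisors which records the dimension used by each relation (Proposition~\ref{blocks}), and a volume bound depending only on the rank (Lemma~\ref{segment}).

Some questions remain. We do not compute the exact maximum in each dimension or the best constant in Theorem~\ref{rank}, and we do not determine the logarithmic factors in Theorem~\ref{other}.

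\section{Notation}

The facts recalled here are in \cite[\S\S1--4]{Pa08}. Let $G$ be a product of a torus and of simply connected simple groups, $B$ a Borel subgroup, $R^+$ the set of positive roots, $\rho^B$ their half-sum and $S$ the set of simple roots. We write $\omega_\alpha$ for the fundamental weights. The letter $C$ denotes absolute constants which may change from line to line, and $\Nbb=\Zbb_{\geq0}$.

Let $Y=G/P$ be the flag variety attached to $I\subset S$. Put $J=S\setminus I$ and $\ell=\dim Y=\sharp(R^+\setminus R_I^+)$. Let $2\rho^P$ be the sum of the roots in $R^+\setminus R_I^+$, and set
$$a_\alpha=\langle2\rho^P,\check\alpha\rangle=2-\sum_{\beta\in R_I^+}\langle\beta,\check\alpha\rangle\quad(\alpha\in J),\qquad b=\sum_{\alpha\in J}(a_\alpha-1).$$

\begin{defi}
For $x\in\Rbb^J$ write, with multi-indices $m\in\Nbb^J$,
$$f(x)=\prod_{\beta\in R^+\setminus R_I^+}\frac{\langle\sum x_\alpha\omega_\alpha,\check\beta\rangle}{\langle\rho^B,\check\beta\rangle}=\sum_{|m|=\ell}c_m\frac{x^m}{m!}.$$
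The $c_m$ are nonnegative. The \emph{multiplicity} of $Y$ is
$$\mu=\mu(Y)=\sum_mc_m=\int_{\Rbb_{\geq0}^J}f(x)\,e^{-\sum x_\alpha}\,dx.$$
\end{defi}

The multiplicity is multiplicative in products. When $P$ is maximal, it is the degree of the ample generator of $\operatorname{Pic}Y$.

Pasquier proves that $b\leq\ell$ \cite[\S4.1]{Pa08}. Applied to the root system $R_{I\cup\{\alpha\}}$, this shows that
\begin{equation}\label{divides}
x_\alpha^{a_\alpha-1}\mbox{ divides }f\quad\mbox{for all }\alpha\in J.
\end{equation}

Now let $X$ be a complete locally factorial horospherical variety whose open orbit $G/H$ is a torus bundle over $Y$. Let $M$ be its weight lattice, of rank $n=d-\ell$, and $N$ the dual lattice. The set $\Delta$ of $B$-stable prime divisors has $n+\rho$ elements. It consists of the $G$-stable divisors and of the colours, which we identify with the elements of $J$. Each $D\in\Delta$ defines a vector $u_D\in N$, with $u_\alpha=\check\alpha|_M$. We have $-K_X=\sum a_DD$, where $a_D=1$ if $D$ is $G$-stable.

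For $z\in\Rbb^\Delta$ and $A\subset\Delta$ we write $z(A)=\sum_{D\in A}z_D$ and $u(z)=\sum z_Du_D$. We write $\one_A$ for the indicator vector of $A$. Thus
\begin{equation}\label{total}
a(\Delta)=n+b+\rho\leq d+\rho.
\end{equation}
A \emph{relation} is a vector $z\in\Zbb^\Delta$ with $u(z)=0$. The relations form a lattice of rank $\rho$.

A \emph{face} is a subset $F\subset\Delta$ whose elements contain a common $G$-orbit. The cones generated by the faces form a complete fan, and $(u_D)_{D\in F}$ is a basis of $N$ when $F$ is maximal. For such an $F$, define $\chi_F\in M$ by $\langle\chi_F,u_D\rangle=a_D$ for $D\in F$. Then $X$ is Fano if and only if
\begin{equation}\label{ample}
\langle\chi_F,u_D\rangle<a_D\quad\mbox{for every maximal face $F$ and every }D\notin F.
\end{equation}

Assume that $X$ is Fano. Put $h=\max_F\chi_F$ and $Q=\{h\leq1\}\subset N_\Rbb$. The polytope $Q$ contains all the points $v_D=u_D/a_D$, and its facets are the simplices spanned by the $v_D$ for $D$ in a maximal face. For $\chi\in M_\Rbb$ put $x_D(\chi)=a_D+\langle\chi,u_D\rangle$. The dual polytope $Q^*$ is defined by the inequalities $x_D\geq0$, and we denote by $\Pi$ its image in $\Rbb^\Delta$. Note that $z\cdot x=z\cdot a$ on $\Pi$ for every relation $z$. We set
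$$\tau(X)=\max_{x\in\Pi}x(\Delta).$$
Finally, M.~Brion's formula \cite[th.~4.1]{Br89} reads
\begin{equation}\label{degree}
(-K_X)^d=d!\int_{Q^*}f(x(\chi))\,d\chi,
\end{equation}
where $M$ has covolume $1$.

\section{The multiplicity of a flag variety}

From now on we put $c=\sqrt{e/8}$.

\begin{ex}\label{LG}
Let $Y$ be the Lagrangian Grassmannian of $\Cbb^{2k}$. Then $\ell=k(k+1)/2$ and $\mu=\ell!\prod_{1\leq i\leq j\leq k}\frac2{i+j}$. The mean of $\log(s+t)$ on the unit square is $2\log2-\frac32$. So Stirling's formula gives $\log\mu=\ell\log(c\sqrt\ell)+o(\ell)$.
\end{ex}

No flag variety does asymptotically better.

\begin{prop}\label{flag}
Suppose that $G$ is simple of rank $r$ and that $P\neq G$. Then
$$\log\mu\leq\ell\log\min\big(c\sqrt\ell,\;C\ell/r\big)+C\big(r+\sqrt\ell\log\ell\big).$$
\end{prop}

The proof rests on an inequality for the logarithmic energy of point masses on an interval. We establish it with the variational method of Stieltjes.

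\begin{lem}\label{energy}
Let $1\geq t_1>\dots>t_k\geq-1$ and $p_1,\dots,p_k>0$. Put $\nu=\sum p_i$, $L=\sum_{i<j}p_ip_j$ and
$$\Phi=\sum_{i\neq j}p_ip_j\log(2|t_i-t_j|)+\sum_ip_i^2\log p_i-\nu^2\log\nu+L\log L.$$
(1) We have $\Phi\leq L\log2$.\\
(2) If the configuration is invariant under $t\mapsto-t$, then $\Phi\leq0$.
\end{lem}

\begin{proof}
Put $\kappa=\log2$ in case (1) and $\kappa=0$ in case (2). The function $\Phi-\kappa L$ is homogeneous of degree $2$ in the $p_i$, so we take $\nu=1$. Allow zero masses and coincident points, the terms with a zero mass being zero. The function is then upper semicontinuous on a compact set of configurations, which are symmetric in case (2).

Suppose that its maximum is positive. Choose a maximizer and discard the zero masses. The remaining points are distinct, and there are at least two. By the Lagrange condition and Euler's identity, all the partial derivatives in the $p_i$ equal $2(\Phi-\kappa L)$. This holds in case (2) as well, since the gradient at a symmetric configuration is symmetric. Half of the $i$-th derivative is
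$$U_i=\sum_{j\neq i}p_j\log|t_i-t_j|+p_i\log p_i+\frac{1-p_i}2\big(\log4L-\kappa\big).$$
So it suffices to find an index $i$ with $U_i\leq0$. Note that $L\leq\frac12$.

\medskip
Step 1: case (1). The last term of $U_i$ is nonpositive. Choose $i$ such that the mass strictly on each side of $t_i$ is at most $\frac12$, and put $p=p_i$. Then $\sum_jp_j|t_i-t_j|\leq\frac12(1-t_i)+\frac12(1+t_i)=1$. If $p\leq\frac12$, Jensen's inequality gives $U_i\leq p\log p-(1-p)\log(1-p)$. If $p\geq\frac12$, we use $U_i\leq p\log p+(1-p)\log2$. Each of these two functions is convex on the interval concerned and vanishes at its ends. Hence $U_i\leq0$.

\medskip
Step 2: reduction of case (2) to one variable. A dilation increases $\Phi$, so $t_1=1$ and $t_k=-1$. Put $p=p_1=p_k$ and $z=1-2p$. If $z=0$ then $U_1=0$, so assume $z>0$. Let $\sum'$ denote sums over the points other than $\pm1$, and put
$$V={\sum}'p_it_i^2,\qquad L'={\sum_{i<j}}'p_ip_j\leq\frac{z^2}2.$$
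The variation $t_i\mapsto t_i+\varepsilon t_i(1-t_i^2)$ is admissible for small $\varepsilon$ of either sign. Using $\sum'p_it_i=0$, we obtain
$$0=\sum_{i<j}p_ip_j(1-t_i^2-t_it_j-t_j^2)=-2pV+L'-zV+\frac32{\sum}'p_i^2t_i^2.$$
Hence $V\geq L'$. By symmetry and Jensen's inequality,
\begin{align*}
2U_1&=2p\log2p+{\sum}'p_i\log(1-t_i^2)+(1-p)\log4L\\
&\leq(1-z)\log(1-z)+z\log\Big(1-\frac{L'}z\Big)+\frac{1+z}2\log4(p^2+2pz+L').
\end{align*}
For $0\leq L'\leq z^2/2$, the derivative of the last expression in $L'$ is at least $1+z-(1-z/2)^{-1}\geq0$. Therefore
$$2U_1\leq\Psi(z):=(1-z)\log(1-z)+z\log\Big(1-\frac z2\Big)+\frac{1+z}2\log(1+2z-z^2).$$

Step 3: $\Psi<0$ on $(0,1)$. First let $z\leq\frac12$, and put $y=z(2-z)$. We use $\log(1-y^2)\leq-y^2-y^4/2$ and $\log t\leq t-1$:
\begin{align*}
\Psi&=\frac{1-z}2\log(1-y^2)+z\log\big((1+y)(1-z/2)\big)\\
&\leq\frac{z^2(1-z)}2\Big(3-z-(2-z)^2-\frac12z^2(2-z)^4\Big).
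\end{align*}
Since $(2-z)^4\geq5$, the bracket is at most $-1+3z-\frac72z^2<0$.

Now let $w=1-z\leq\frac12$. Then
\begin{align*}
\Psi&=w\log w+\frac w2\log2+(1-w)\log(1+w)+\Big(1-\frac w2\Big)\log\Big(1-\frac{w^2}2\Big)\\
&\leq w\Big(\log w+\frac12\log2+1-\frac32w+\frac14w^2\Big).
\end{align*}
The bracket increases on $(0,\frac12]$, and its value at $\frac12$ is $\frac5{16}-\frac12\log2<0$.
\end{proof}

\begin{lem}\label{discrete}
Let $1\geq s_1\geq\dots\geq s_\nu\geq-1$. Let $L>0$ be the number of pairs $i<j$ with $s_i>s_j$, and let $\Sigma$ be the sum of $\log\frac{s_i-s_j}{j-i}$ over these pairs. Then
$$\frac\Sigma L\leq\frac32+\log\frac2\nu\qquad\mbox{and}\qquad\frac\Sigma L\leq\frac32-\frac12\log2L.$$
If $s_{\nu+1-i}=-s_i$ for all $i$, then $\Sigma/L\leq\frac32-\frac12\log4L$.
\end{lem}

\begin{proof}
Let $t_i$ be the distinct values of the sequence and $p_i$ their multiplicities. By concavity, $\log(j-i)$ is at least the integral of $\log(y-x)$ over $[i-1,i]\times[j-1,j]$. The integral of the same function over $\{0<x<y<p\}$ is $\frac12p^2\log p-\frac34p^2$. Summing over our $L$ pairs, we get
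$$\sum\log(j-i)\geq\frac12\Big(\nu^2\log\nu-\sum p_i^2\log p_i\Big)-\frac32L\geq L\log\nu-\frac32L.$$
The last bound gives the first assertion. The middle one gives $2\Sigma\leq\Phi-L\log4L+3L$, and Lemma~\ref{energy} gives the other two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flag}]
After enlarging $C$, we may assume that $G$ is classical and that $r$ is large. The sum of the simple roots along a path in the Dynkin diagram is a root. Hence $r\leq\ell$, and $k=\sharp J$ satisfies $k(k+1)/2\leq\ell$.

Let $x$ maximize $f$ on the simplex $\{x\geq0,\ \sum x_\alpha=1\}$. The integral formula for $\mu$ gives $\mu\leq\frac{(\ell+k-1)!}{(k-1)!}f(x)$, so
\begin{equation}\label{mumax}
\log\mu\leq\ell\log\ell-\ell+\log f(x)+O(\sqrt\ell\log\ell).
\end{equation}
Since $x_\alpha$ divides $f$, we have $x_\alpha>0$ and $\ell=\partial_\alpha\log f(x)\geq1/x_\alpha$. Write $\lambda=\sum x_\alpha\omega_\alpha=\sum\lambda_i\epsilon_i$ in the usual coordinates. The roots occurring in $f$ are the positive roots not orthogonal to $\lambda$.

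In type $A$ we take $\lambda_1=1$, $\lambda_{r+1}=0$ and $s_i=2\lambda_i-1$. Then $L=\ell$ and $\log f(x)=\Sigma-\ell\log2$.

In types $B$, $C$ and $D$ we may assume that each $\lambda_i$ is zero or lies in $[\frac1{2\ell},1]$. This is clear except for $\lambda_r$ in type $D$. If exactly one of $\alpha_{r-1},\alpha_r$ is in $J$, we label it $\alpha_r$. If both are in $J$, we can vary $\lambda_r$ alone. As $f$ depends on it through $\prod_{i<r}(\lambda_i^2-\lambda_r^2)$, maximality gives $\lambda_r=0$.

In these three types take $s=(\lambda_1,\dots,\lambda_r,-\lambda_r,\dots,-\lambda_1)$. Counting the roots $\epsilon_i+\epsilon_j$ shows that only $O(\sqrt\ell)$ of the $\lambda_i$ are nonzero. So the pairs $(i,2r+1-i)$ contribute $O(\sqrt\ell\log\ell)$ to $\Sigma$, and the roots proportional to some $\epsilon_i$ contribute $O(\sqrt\ell\log\ell)$ to $\log f(x)$.

The other pairs correspond two-to-one to the roots $\epsilon_i\pm\epsilon_j$ occurring in $f$, with the same numerators. For $\epsilon_i-\epsilon_j$ the denominators also agree. For $\epsilon_i+\epsilon_j$ the denominator in $\Sigma$ is $q=2r+1-i-j\geq2$, and the one in $f$ is at least $q-1$. At most $q$ roots have a given $q$, and $\sum_{q=2}^{2r}q\log\frac q{q-1}\leq4r$. Consequently
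$$L=2\ell+O(\sqrt\ell),\qquad\log f(x)\leq\tfrac12\Sigma+O(r+\sqrt\ell\log\ell).$$

In all four types, Lemma~\ref{discrete} now gives
$$\log f(x)\leq\ell\min\Big(\frac32-\frac12\log8\ell,\ \frac32-\log r\Big)+O(r+\sqrt\ell\log\ell).$$
We conclude with (\ref{mumax}).
\end{proof}

To pass to arbitrary groups we need the following inequalities, for $G$ simple of rank $r$ and $P\neq G$:
\begin{equation}\label{br}
r\leq b\leq\sum_{\alpha\in J}a_\alpha\leq8r.
\end{equation}
For the first, join each $\gamma\in I$ to $J$ by a shortest path. Let $\alpha\in J$ be its end and $\beta\in R_I^+$ the sum of its other vertices. This gives $\sharp I$ distinct pairs with $\langle\beta,\check\alpha\rangle\leq-1$, so $b\geq\sharp J+\sharp I$. For the last, let $\check\theta$ be the highest coroot, whose height is at most $4r$. It is dominant, so $\sum a_\alpha\leq\langle2\rho^P,\check\theta\rangle\leq\langle2\rho^B,\check\theta\rangle\leq8r$.

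\begin{cor}\label{mult}
Let $Y$ be any flag variety, of dimension $\ell$.\\
(1) We have $\mu\leq\ell!$ and $\mu\leq(C\sqrt\ell)^\ell$. If $G$ is simple of rank $r$, then $\mu\leq(C\ell/r)^\ell$.\\
(2) For each $\varepsilon>0$ there is $K>0$, independent of $Y$, such that for all $d\geq\max(\ell,1)$,
$$\log\mu\leq(\ell-b)\log(c\sqrt d)+\varepsilon\ell+Kb.$$
\end{cor}

\begin{proof}
Each factor of $f$ is a linear form with nonnegative coefficients of sum at most $1$. So H\"older's inequality gives $\mu\leq\int_0^\infty t^\ell e^{-t}dt=\ell!$.

The other assertions reduce to the case where $G$ is simple and $P\neq G$, because $\log\mu$, $\ell$ and $b$ are additive in products. Then (1) follows from Proposition~\ref{flag}, as $r\leq\ell$. The same proposition gives
$$\log\mu\leq(\ell-b)\log(c\sqrt d)+b\log(C\ell/r)+C(r+\sqrt\ell\log\ell).$$
By (\ref{br}), the sum of the last two terms is at most $\varepsilon\ell+Kr\leq\varepsilon\ell+Kb$ for a suitable $K$.
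\end{proof}

\section{The degree in terms of the Picard number}

\subsection{The upper bound}

Let $X$ be a locally factorial horospherical Fano variety. Every $w\in N$ equals $u(y)$ for a unique $y\in\Nbb^\Delta$ supported on a face. We call $y$ the \emph{reduced expression} of $w$. Evaluating $\chi_F$ on $w$, for a maximal face $F$ containing the support of $y$, we deduce from (\ref{ample}) that
\begin{equation}\label{reduced}
a\cdot y<a\cdot z\quad\mbox{for all }z\in\Nbb^\Delta\setminus\{y\}\mbox{ with }u(z)=w.
\end{equation}

\begin{prop}\label{blocks}
There is a partition $\Delta=E_1\sqcup\dots\sqcup E_\rho$, with empty parts allowed, such that for all $x\in\Pi$ and all $j$,
$$x(E_1\cup\dots\cup E_j)\leq t_j:=\prod_{i\leq j}\big(a(E_i)+1\big).$$
\end{prop}

The second case of the proof is a relative form of Batyrev's argument producing a primitive collection of sum zero \cite{Ba91}.

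\begin{proof}
Put $t_0=1$. Suppose that $E_1,\dots,E_{j-1}$ have been constructed, that their union $A$ is not $\Delta$, and that the monoid $\Gamma=u(\Nbb^A)$ is a group. We will find a nonempty set $E\subset\Delta\setminus A$ such that $x(E)\leq a(E)t_{j-1}$ on $\Pi$, together with a relation supported on $A\cup E$ and positive on $E$.

\medskip
Case 1: for some $Z\subset A$, the reduced expression $y$ of $u(\one_Z)$ is not supported on $A$. Let $E$ be the part of the support of $y$ outside $A$, and take the relation $y-\one_Z$. By (\ref{reduced}),
$$x(E)\leq y\cdot x=x(Z)+a\cdot y-a(Z)\leq x(A)\leq t_{j-1}.$$

Case 2: there is no such $Z$. Then the reduced expression of every $w\in\Gamma$ is supported on $A$. Indeed, choose $z\in\Nbb^A$ with $u(z)=w$ and $a\cdot z$ minimal. If its support $Z$ were not a face, replacing $\one_Z$ by the reduced expression of $u(\one_Z)$ would lower $a\cdot z$.

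There is a nonzero $z\in\Nbb^{\Delta\setminus A}$ with $u(z)\in\Gamma$. To get one, take $D\notin A$, add $\one_{\{D\}}$ to the reduced expression of $-u_D$, and restrict to $\Delta\setminus A$. Choose such a $z$ with $a\cdot z$ minimal, and let $E$ be its support. By the preceding paragraph, $E$ is not a face. So the reduced expression $y$ of $u(\one_E)$ satisfies $a\cdot y<a(E)$.

Let $z'$ be the restriction of $z-\one_E+y$ to $\Delta\setminus A$. Then $u(z')\in\Gamma$ and $a\cdot z'<a\cdot z$, so $z'=0$. Thus $y$ is supported on $A$. The relation $\one_E-y$ gives
$$x(E)=y\cdot x+a(E)-a\cdot y\leq(a\cdot y)\,t_{j-1}+\big(a(E)-a\cdot y\big)\leq a(E)\,t_{j-1}.$$

In both cases put $E_j=E$. The relation shows that $u(\Nbb^{A\cup E})$ is again a group, so we can continue until $\Delta$ is exhausted. Each relation involves a divisor absent from the earlier ones. They are therefore linearly independent, and there are at most $\rho$ steps.
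\end{proof}

\begin{lem}\label{volume}
Let $\theta_D>0$ be such that $\sum x_D/\theta_D\leq1$ on $\Pi$, and let $F$ be a maximal face. Put $m_D=0$ when $D$ is $G$-stable. Then
$$(-K_X)^d\leq\sum_mc_m\prod_{D\in\Delta}\theta_D^{m_D}\prod_{D\in F}\theta_D.$$
In particular, $(-K_X)^d\leq\mu\,\tau(X)^d$.
\end{lem}

\begin{proof}
The integral of $x^m/m!$ over $Q^*$ is the volume of the set of pairs $(\chi,y)$ such that $\chi\in Q^*$, $y_{D,i}\geq0$ for $1\leq i\leq m_D$, and $\sum_iy_{D,i}\leq x_D(\chi)$. For $D\in F$ put $y_{D,0}=x_D(\chi)-\sum_{i\geq1}y_{D,i}$. Since $F$ gives a basis of $N$, the $d$ functions $y_{D,i}$ form a volume-preserving system of coordinates. Our set lies in the simplex $\{y\geq0,\ \sum y_{D,i}/\theta_D\leq1\}$. It remains to apply (\ref{degree}).
\end{proof}

By Proposition~\ref{blocks}, (\ref{total}) and the inequality of the means, $\tau(X)\leq(2+d/\rho)^\rho$. With Corollary~\ref{mult}(1), this proves the first two bounds of Theorem~\ref{uniform}.

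\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Fix $0<\varepsilon<1/\rho$, and let $d$ be large in terms of $\varepsilon$ and $\rho$. Put $s_j=a(E_j)+1$, so that $s_j\leq d+\rho+1$. If some $s_j$ is at most $d/(\log d)^{\rho+1}$, then
$$\delta(X)\leq C\sqrt d\,t_\rho=O_\rho\big(d^{\rho+1/2}/(\log d)^{\rho+1}\big),$$
which is negligible. So assume that all the $s_j$ are larger.

Let $\theta=t_\rho/(1-\rho\varepsilon)$. We apply Lemma~\ref{volume} with $\theta_D=\theta$ on $E_\rho$, and with
$$\theta_D=t_j/\varepsilon\leq\theta\,d^{-(1-\varepsilon)(\rho-j)}\quad\mbox{on $E_j$, for }j<\rho.$$
In each nonzero term of the lemma the exponents add up to $d$. Those attached to $E_j$ add up to at least $a(E_j)-\rho$, by (\ref{divides}) and because $\sharp(\Delta\setminus F)=\rho$. Hence
$$\log\delta(X)\leq\frac{\log\mu}d+\log\theta-(1-\varepsilon)\frac{\log d}d\sum_j(\rho-j)s_j+o(1).$$

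By (\ref{total}), we have $d-(\ell-b)=n+b=\sum s_j-2\rho$, and this number is at least $b$. For large $d$ we also have $\log(c\sqrt d)-K\geq\frac{1-\varepsilon}2\log d$. So Corollary~\ref{mult}(2) gives
$$\frac{\log\mu}d\leq\log(c\sqrt d)+\varepsilon-(1-\varepsilon)\frac{\log d}{2d}\sum_js_j+o(1).$$
Put $\eta_j=(1-\varepsilon)(\rho-j+\frac12)\frac{\log d}d$. Combining the two estimates, we find
$$\log\delta(X)\leq\log(c\sqrt d)+\sum_j(\log s_j-\eta_js_j)+\varepsilon-\log(1-\rho\varepsilon)+o(1),$$
where $o(1)$ is uniform in $X$. Now $\log s-\eta s\leq-\log(e\eta)$ for all $s>0$. Letting $d\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}\label{target}
\delta(X)\leq(1+o(1))\;c\sqrt d\,\prod_{j=1}^\rho\frac d{e\,(\rho-j+\frac12)\log d}.
\end{equation}
This is the expression in the theorem.
\end{proof}

\subsection{Varieties of large degree}\label{examples}

Let $Y_0=G_0/P_0$ be a flag variety of Picard number one and dimension $m$, with colour $D_0$. Let $b_1,\dots,b_n\geq2$ be integers, where $n\geq1$. Put
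$$G=G_0\times\prod_jSL_{b_j}\times(\Cbb^*)^n,\qquad Y=Y_0\times\prod_j\Pbb^{b_j-1}.$$
The colour $D_j$ coming from $\Pbb^{b_j-1}$ has $a_{D_j}=b_j$. Any choice of vectors $u_\alpha\in N=\Zbb^n$, for $\alpha\in J$, is realized by a horospherical space over $Y$: embed $M=\Zbb^n$ in the character group of $P$ by $\chi\mapsto(\sum\langle\chi,u_\alpha\rangle\omega_\alpha,\chi)$. This space has dimension $d=m+\sum b_j$.

Let $(w_1,\dots,w_n)$ be a basis of $N$. Put $w_0=0$ and $u_{D_j}=b_jw_{j-1}-w_j$. The cones obtained by choosing one of $w_j$, $u_{D_j}$ for each $j$ are the maximal cones of a complete regular fan, that of a tower of $\Pbb^1$-bundles. We colour the ray of $u_{D_j}$ by $D_j$, and finish the construction in one of two ways.

\begin{itemize}
\item[(A)] Put $u_{D_0}=w_n$ and colour this ray by $D_0$. The rays of $w_1,\dots,w_{n-1}$ give $G$-stable divisors, and $\rho=n$.
\item[(B)] Take $Y_0=\Pbb^m$, so that $a_{D_0}=m+1$. Put $u_{D_0}=mw_n$, and let $D_0$ belong to no face. The rays of $w_1,\dots,w_n$ give $G$-stable divisors, and $\rho=n+1$.
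\end{itemize}

The resulting variety $X$ is locally factorial. Let $a_j$ be the coefficient in $-K_X$ of the divisor attached to $w_j$, so that $a_j=1$ for $j<n$. We check (\ref{ample}) for a maximal face $F$ by induction on $j$, knowing that $\langle\chi_F,w_{j-1}\rangle\leq1$. If $D_j\in F$, then $\langle\chi_F,w_j\rangle\leq0<a_j$. Otherwise $\langle\chi_F,w_j\rangle=a_j$ and $\langle\chi_F,u_{D_j}\rangle\leq b_j-a_j<b_j$. In case (B) we also get $\langle\chi_F,u_{D_0}\rangle\leq m$. Thus $X$ is Fano.

Use the coordinates $\xi_j=a_j+\langle\chi,w_j\rangle$, and put $\xi_0=1$. Then $x_{D_j}=a_j+b_j\xi_{j-1}-\xi_j$ and $x_{D_0}\geq g\xi_n$, where $g=1$ in case (A) and $g=m$ in case (B). So $Q^*$ contains the region $0\leq\xi_j\leq b_j\xi_{j-1}$, and on this region
$$f\geq\mu(Y_0)\frac{(g\xi_n)^m}{m!}\prod_j\frac{(b_j\xi_{j-1}-\xi_j)^{b_j-1}}{(b_j-1)!}.$$
Integrating successively in $\xi_n,\dots,\xi_1$ with Euler's beta integral, we obtain
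\begin{equation}\label{lower}
(-K_X)^d\geq\mu(Y_0)\,g^m\prod_{j=1}^nb_j^{\,d-b_1-\dots-b_{j-1}}.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Use (A) with $n=\rho$ and with $Y_0$ a Lagrangian Grassmannian. For large $d$ we can choose
$$b_j=\frac d{(\rho-j+\frac12)\log d}+O(\sqrt d)$$
in such a way that $m=d-\sum b_j$ is a triangular number. By Example~\ref{LG} and (\ref{lower}),
$$\log\delta(X)\geq\log(c\sqrt d)+\sum_j\log b_j-\frac{\log d}d\sum_j\Big(\rho-j+\frac12\Big)b_j+o(1).$$
The third term tends to $-\rho$, so this matches (\ref{target}).
\end{proof}

\begin{rem}
Local factoriality cannot be dropped from Theorem~\ref{main}. Consider the weighted projective space with $k$ weights equal to $1$ and $k$ weights equal to $k$. It is a Gorenstein toric Fano variety of Picard number one and dimension $d=2k-1$. Its degree is $(k+1)^dk^{k-1}$, so $\delta$ has order $d^{3/2}$.
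\end{rem}

\section{The degree in terms of the rank}

Flag varieties are K\"ahler--Einstein, and a K\"ahler--Einstein Fano manifold of dimension $\ell$ has degree at most $(\ell+1)^\ell$ \cite{Fu18}. This settles the case $n=0$. In general it gives
\begin{equation}\label{fujita}
f(a)=(-K_Y)^\ell/\ell!\leq e^\ell.
\end{equation}
Now let $X$ be a locally factorial horospherical Fano variety of rank $n\geq1$. For every face $F$ we have $a(F)\leq n+b\leq d$.

\begin{lem}\label{segment}
Let $F$ be a face with $k\geq1$ elements, $w$ a convex combination of the $v_D$ for $D\in F$, and $\eta>0$ a number such that $-w/\eta\in Q$. Then
$$1+\frac1\eta\leq2^kk!\prod_{D\in F}a_D.$$
\end{lem}

\begin{proof}
We first show that if $v$ and $v+tz$ lie in $Q$, with $z\in N\setminus\{0\}$ and $t>0$, then $t\leq2$. The function $s\mapsto h(v+sz)$ on $[0,t]$ is convex and piecewise linear, with integer slopes. Let $h_0\in[0,1]$ be its minimum. The intervals where it strictly decreases and strictly increases each have length at most $1-h_0$.

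The interval where it is constant is a point if $h_0=0$. Otherwise this interval maps into the boundary of $h_0Q$, hence into one facet. In the basis of $N$ attached to that facet, the coordinates of its points lie in $[0,h_0]$, and $z$ has a nonzero integer coordinate. So this interval has length at most $h_0$, and $t\leq2$.

Let $V$ be the linear span of the $v_D$, for $D\in F$. For $t>2$, no two points of $\frac1t(Q\cap V)$ differ by a nonzero lattice vector. By Blichfeldt's principle, $\vol(Q\cap V)\leq2^k$ with respect to the lattice $N\cap V$. But $Q\cap V$ contains the simplex with vertices $-w/\eta$ and the $v_D$, whose volume is $(1+1/\eta)/(k!\prod_Fa_D)$.
\end{proof}

\begin{lem}\label{low}
Let $x\in\Pi$. Put $y_D=x_D/a_D$ and $\lambda=\max_Dy_D$. There is a maximal face $F$ such that:\\
(1) $1\leq\lambda\leq2^nn!\prod_{D\in F}a_D\leq2d^n$;\\
(2) if $\lambda>6\cdot2^nn!\,d^{n-1/2}$, then $y_D\leq\lambda/\sqrt d$ for all $D\in F$.
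\end{lem}

\begin{proof}
The last inequality of (1) holds for every $F$, since $\prod_Fa_D\leq(d/n)^n$ and $2^nn!\leq2n^n$. Write $y_D=1+\langle\chi,v_D\rangle$. We may assume $\chi\neq0$, and then $\lambda>1$. Let $v$ be one of the points $v_D$ with $y_D=\lambda$. The ray through $-v$ meets a facet of $Q$, so for some maximal face $F$ and some $\eta>0$,
$$-\eta v=\sum_{D\in F}\gamma_Dv_D,\qquad\gamma_D\geq0,\quad\sum\gamma_D=1.$$
Evaluating $\chi$ gives $\sum\gamma_Dy_D=1-\eta(\lambda-1)$. Hence $\lambda\leq1+1/\eta$ and $\gamma_Dy_D\leq1$. Now (1) follows from Lemma~\ref{segment}.

Under the hypothesis of (2), suppose that $y_E>\lambda/\sqrt d$ for some $E\in F$. Then $\gamma_E<\sqrt d/\lambda<\frac12$, so $n\geq2$. Also $\eta\leq2/\lambda$. Put
$$w=\sum_{D\in F\setminus\{E\}}\frac{\gamma_D}{1-\gamma_E}\,v_D,\qquad\eta'=\frac{\eta+\gamma_E}{1-\gamma_E}\leq\frac{6\sqrt d}\lambda.$$
The point $-w/\eta'$ is a convex combination of $v$ and $v_E$, so it lies in $Q$. Lemma~\ref{segment} for the face $F\setminus\{E\}$ gives $\lambda/(6\sqrt d)\leq2^{n-1}(n-1)!\,d^{n-1}$, a contradiction.
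\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank} and end of the proof of Theorem~\ref{uniform}]
By Lemma~\ref{low}(1), we have $f\leq f(a)(2d^n)^\ell$ on $\Pi$. Using the coordinates $x_D$ of a maximal face $F$, we also have $\vol(Q^*)\leq(2d^n)^n\prod_Fa_D$. Since $\prod_Fa_D\leq2^d$, (\ref{degree}) and (\ref{fujita}) give $\delta(X)\leq4e\,d^{n+1}$. This completes the proof of Theorem~\ref{uniform}.

Now fix $n$ and let $d\geq2$. Then $\vol(Q^*)^{1/d}$ is bounded. For the upper bound of Theorem~\ref{rank}, it therefore suffices to show that $(f(x)/f(a))^{1/d}=O_n\big((d/\log d)^n\big)$ for $x\in\Pi$. This quantity is at most $\lambda$, so we may assume that the hypothesis of Lemma~\ref{low}(2) holds. Then (\ref{divides}) gives
$$\frac{f(x)}{f(a)}\leq\lambda^\ell\prod_{D\in F}\Big(\frac{y_D}\lambda\Big)^{a_D-1}\leq\Big(2^nn!\prod_{D\in F}a_D\,d^{-(a_D-1)/(2d)}\Big)^d.$$
We conclude because $s\,d^{-(s-1)/(2d)}\leq d^{1/(2d)}\frac{2d}{e\log d}\leq\frac d{\log d}$ for all $s>0$.

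For the lower bound, use construction (B) of \S\ref{examples} with all $b_j=\lfloor d/\log d\rfloor$. These are essentially Debarre's examples, viewed as horospherical varieties of rank $n$ and Picard number $n+1$. By (\ref{lower}), $\log\delta(X)\geq\log d+n\log(d/\log d)-O_n(1)$.
\end{proof}

\section{Smooth varieties and spherical varieties}

Let $X$ be a locally factorial spherical Fano variety. Let $P$ be the stabilizer of its open $B$-orbit, and put $Y=G/P$. The objects $M$, $\Delta$ and $u_D$ are defined as before, and $-K_X=\sum a_DD$ with integers $a_D\geq1$, equal to $1$ for $G$-stable divisors \cite{Br97}. So $Q^*$, $\Pi$, $\tau(X)$ and relations still make sense, and we still have $d=n+\ell$ and $\sharp\Delta=n+\rho$. For a relation $z$, put $\|z\|=\sum a_D|z_D|$.

\begin{lem}\label{cramer}
(1) There are $\rho$ linearly independent relations $z$ with $\|z\|\leq8d$.\\
(2) If $z_1,\dots,z_\rho$ are linearly independent relations, then $\tau(X)\leq\rho\,2^\rho\prod\|z_j\|$.
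\end{lem}

\begin{proof}
(1) We use the following construction from \cite[\S3.2]{GHP25}. On a smooth toroidal resolution of $X$ the colours are base-point free. In the anticanonical divisor, replace each term $a_DD$, for $D$ a colour, by the sum of $a_D$ general members of $|D|$. The result has simple normal crossings. Its image in $X$ is a divisor $\sum_D\Theta_D$, with $\Theta_D\sim a_DD$, such that $(X,\sum\Theta_D)$ is log canonical. Moreover, $X$ has canonical singularities, since they are rational and $K_X$ is Cartier.

Let $\mathfrak r$ be an extremal ray of the cone of curves, and let $\Theta$ be the sum of the $\Theta_D$ with $D\cdot\mathfrak r<0$. Then $(X,\frac12\Theta)$ is klt, and $K_X+\frac12\Theta$ is negative on $\mathfrak r$. By Kawamata's bound \cite{Ka91}, the ray contains a curve $\Gamma$ with $-(K_X+\frac12\Theta)\cdot\Gamma\leq2d$.

The vector $z=(D\cdot\Gamma)_D$ is a relation. Let $\sigma_+$ and $\sigma_-$ be the contributions of its positive and negative entries to $\|z\|$. We have $\sigma_+-\frac12\sigma_-\leq2d$, and $\sigma_-<\sigma_+$ because $X$ is Fano. Hence $\|z\|\leq8d$. It remains to choose $\rho$ independent extremal rays.

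(2) We have $\Pi=\{x\geq0\mid z_j\cdot x=z_j\cdot a\mbox{ for all }j\}$. A vertex of $\Pi$ has at most $\rho$ nonzero coordinates, and they are given by Cramer's rule. The denominator is a nonzero integer. The numerator is a determinant whose $j$-th row has $1$-norm at most $2\|z_j\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
By Lemma~\ref{cramer}, $\tau(X)=O_\rho(d^\rho)$.

\medskip
(i) Write $Y=\prod G_i/P_i$, with $G_i$ simple of rank $r_i$ and $P_i\neq G_i$. Let $J_i$ be the set of colours of the $i$-th factor. If $J_i$ is a face, the smoothness criterion of \cite[\S2]{Pa08} says that $G_i$ is of type $A$ or $C$ and that $G_i/P_i$ is a projective space. Its multiplicity is then $1$. If all the $J_i$ are faces, we conclude by Lemma~\ref{volume}.

Otherwise choose $i$ such that $J_i$ is not a face, with $r=r_i$ minimal. Corollary~\ref{mult}(1) gives $\mu\leq(Cd/r)^d$. Let $y$ be the reduced expression of $u(\one_{J_i})$. The relation $\one_{J_i}-y$ is nonzero, and its norm is at most $16r$ by (\ref{br}) and (\ref{reduced}). Complete it to an independent family with $\rho-1$ relations from Lemma~\ref{cramer}(1). Then $\tau(X)=O_\rho(rd^{\rho-1})$, and Lemma~\ref{volume} gives $\delta(X)=O_\rho(d^\rho)$.

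\medskip
(ii) Formula (\ref{degree}) holds with $f$ evaluated at $\xi_\alpha=\langle2\rho^P+\chi,\check\alpha\rangle$ \cite[th.~4.1]{Br89}. We use the following facts on colours, due to D.~Luna and M.~Brion; see \cite[\S30.10]{Ti11} and \cite[\S1]{GH15}.
\begin{itemize}
\item The number $\xi_\alpha$ is the sum of the $x_D$ over the colours moved by $\alpha$, or twice this sum.
\item Suppose that a colour $D$ is moved by $k\geq3$ simple roots $\alpha_1,\dots,\alpha_k$. Then each $\alpha_i$ is a spherical root, so it lies in $M$, and it moves exactly one other colour $D_i$. We have $u_D+u_{D_i}=\check\alpha_i|_M$ and $\langle\alpha_i,u_D\rangle=\langle\alpha_i,u_{D_i}\rangle=1$. For all other $E\in\Delta$ we have $\langle\alpha_i,u_E\rangle\leq0$.
\end{itemize}
In the second situation $\langle\alpha_j,u_{D_i}\rangle\leq-1$ for $j\neq i$, so the $D_i$ are distinct. Given $\chi\in Q^*$, replace it by $\chi-\frac{x_D}k\sum\alpha_i$. The coordinate $x_D$ becomes $0$, each $x_{D_i}$ increases by at least $\frac{k-2}kx_D$, and no other coordinate decreases. The new point lies in $Q^*$, so $(k-2)x_D\leq\tau(X)$.

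Thus every colour contributes at most $6\tau(X)$ to $\sum\xi_\alpha$; for colours moved by at most two roots this is clear. A vertex of $\Pi$ has at most $\rho$ nonzero coordinates, so $\sum\xi_\alpha\leq6\rho\,\tau(X)$ on $Q^*$. Moreover $f(\xi)\leq\mu\,(\sum\xi_\alpha)^\ell/\ell!$. Using $n$ independent functions $x_D$ as coordinates, we see that $\vol(Q^*)\leq\tau(X)^n/n!$. Therefore
$$(-K_X)^d\leq\binom dn\,\mu\,\big(6\rho\,\tau(X)\big)^d,$$
and Corollary~\ref{mult}(1) gives $\delta(X)=O_\rho(d^{\rho+1/2})$.

\medskip
The exponents are optimal by Debarre's examples \cite{De99} and by Theorem~\ref{main}, respectively.
\end{proof}

\begin{thebibliography}{BKN22}

\bibitem[BKN22]{BKN22} G.~Balletti, A.~Kasprzyk and B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma 10 (2022); arXiv:1611.02455.

\bibitem[Ba91]{Ba91} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. 43 (1991), 569--585.

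\bibitem[Br89]{Br89} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989), 397--424.

\bibitem[Br97]{Br97} M.~Brion, \emph{Curves and divisors in spherical varieties}, in Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 21--34.

\bibitem[De99]{De99} O.~Debarre, \emph{Fano varieties with high degree}, arXiv:math/9904036. See also \emph{Higher-dimensional algebraic geometry}, Springer, 2001, prop.~5.22.

\bibitem[De03]{De03} O.~Debarre, \emph{Fano varieties}, in Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. 12, Springer, 2003, 93--132.

\bibitem[Fu18]{Fu18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018), 391--414.

\bibitem[GH15]{GH15} G.~Gagliardi and J.~Hofscheier, \emph{Gorenstein spherical Fano varieties}, Geom. Dedicata 178 (2015), 111--133.

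\bibitem[GHP25]{GHP25} G.~Gagliardi, J.~Hofscheier and H.~Pearson, \emph{The generalised Mukai conjecture for spherical varieties}, arXiv:2502.21155.

\bibitem[Ka91]{Ka91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991), 609--611.

\bibitem[Pa08]{Pa08} B.~Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France 136 (2008), 195--225; arXiv:math/0610147.

\bibitem[Ti11]{Ti11} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
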